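\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Strong clique immersions and minimum degree:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{strong immersion} of $K_t$ in a graph consists of $t$ vertices, joined
in pairs by edge-disjoint paths that have none of these vertices in their
interiors. Dvo\v{r}\'ak and Yepremyan showed that minimum degree $11t+7$ forces
such an immersion in a simple graph. We give a short proof of their theorem,
which shows that minimum degree $6t$ is already enough. The argument needs
neither multigraphs nor a reduction to Eulerian graphs, and the only result
that it quotes is Tutte's theorem on perfect matchings.
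\end{abstract}

\section{Introduction}

All graphs below are finite, simple and have at least one vertex. We write
$N(v)$ for the set of neighbors of a vertex $v$ in the graph $G$. Two disjoint
sets of vertices are \emph{complete} to each other if all edges between them
are present.

A graph $G$ contains an \emph{immersion} of $K_t$ if it has $t$ distinct
vertices, the \emph{branch vertices}, and a path between each two of them, such
that no edge lies on two of the paths. If moreover no branch vertex is an
internal vertex of any of the paths, then the immersion is \emph{strong}. Much
of the interest in these notions comes from the following statement, modelled
on the conjecture that Hadwiger~\cite{hadwiger} made for minors.

\begin{conjecture}[Lescure and Meyniel~\cite{LM}, Abu-Khzam and Langston~\cite{AL}]\label{conj}
A graph of chromatic number at least $t$ contains an immersion of $K_t$.
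\end{conjecture}

Lescure and Meyniel in fact asked for a strong immersion. A graph of chromatic
number at least $t$ has a subgraph of minimum degree at least $t-1$, so it is
natural to ask which minimum degree forces an immersion of $K_t$. For $t\le 7$
the answer is $t-1$, by the work of Lescure and Meyniel~\cite{LM} and of DeVos,
Kawarabayashi, Mohar and Okamura~\cite{DKMO}, and Conjecture~\ref{conj} follows
in these cases. For $t\ge 8$, minimum degree $t-1$ does not
suffice~\cite{CH,mindim}. Dvo\v{r}\'ak and Yepremyan~\cite{DY} asked whether
minimum degree $t$ does.

The first linear bound is due to DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and
Scheide~\cite{mindim}, who found a strong immersion of $K_t$ in every graph of
minimum degree at least $200t$. Dvo\v{r}\'ak and Yepremyan~\cite{DY} lowered
this to $11t+7$. They first pass to an Eulerian graph, using Win's
theorem~\cite{win} on spanning trees of bounded degree. They then analyze a
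sequence of multigraphs with the Edmonds--Gallai theorem, and finish with the
list edge coloring theorem of H\"aggkvist and Janssen~\cite{HJ}. Gauthier, Le
and Wollan~\cite{GLW} refined this method, keeping both the Eulerian reduction
and the multigraphs, and obtained the bound $7t+7$ for immersions that are not
required to be strong.

Our purpose is to give a simpler proof of the theorem of Dvo\v{r}\'ak and
Yepremyan. The simplification also improves the constant.

\begin{theorem}\label{maintheorem}
Let $t$ be a positive integer. Every graph of minimum degree at least $6t$
contains a strong immersion of $K_t$.
\end{theorem}

Section~\ref{sec:prelim} consists of four short lemmas, and
Section~\ref{sec:mainproof} derives Theorem~\ref{maintheorem} from them.
Everything except Tutte's theorem is proved in full.

\section{Preliminary results}\label{sec:prelim}

From now on, $t$ is a fixed positive integer. We begin with two configurations
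that contain a strong immersion of $K_t$. The first takes the place of
\cite[Lemma~5]{DY}. Its hypothesis allows the paths to be chosen greedily,
starting from the vertices that may have the most non-neighbors.

\begin{lemma}\label{lemma-greedy}
Let $a_1,\ldots,a_t$ be distinct vertices of a graph $G$, and let $B$ be a set
of at least $2t$ other vertices. If each $a_i$ has at most $i-1$ non-neighbors
in $B$, then $G$ contains a strong immersion of $K_t$.
\end{lemma}
\begin{proof}
Go through the pairs $\{i,j\}$ of distinct indices in non-increasing order of
$i+j$. For each pair, choose a common neighbor $b_{ij}\in B$ of $a_i$ and $a_j$
that was not chosen for an earlier pair containing $i$ or $j$. An earlier pair
$\{i,k\}$ has $k>j$, and an earlier pair $\{k,j\}$ has $k>i$. Hence at most
\[
(i-1)+(j-1)+(t-j)+(t-i)<2t
\]
vertices of $B$ are excluded, and the choice is possible. The paths
$a_ib_{ij}a_j$ form the required immersion.
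\end{proof}

The second is \cite[Lemma~6]{DY}, for which we give a direct proof. The special
case of $K_{t,t}$ goes back to~\cite{mindim}.

\begin{lemma}\label{lemma-multi}
A complete multipartite graph of minimum degree at least $t$ contains a strong
immersion of $K_t$. In particular, $K_{t,t}$ does.
\end{lemma}
\begin{proof}
Take any $t$ vertices as the branch vertices, and join those in different parts
by the edges between them. Suppose that a part contains exactly $s$ branch
vertices $x_1,\ldots,x_s$. At least $t$ vertices lie outside this part, and
exactly $t-s$ of them are branch vertices, so we can pick $s$ non-branch
vertices $y_1,\ldots,y_s$ outside it. For $i<j$, use the path $x_iy_{i+j}x_j$,
with indices modulo $s$. These paths are edge-disjoint. Each of their edges
joins a branch vertex of this part to a non-branch vertex, and so is not used
anywhere else.
\end{proof}

We also need the classical criterion for a perfect matching.

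\begin{theorem}[Tutte~\cite{tutte}]\label{thm-tutte}
If a graph $H$ has no perfect matching, then for some $T\subseteq V(H)$, the
graph $H-T$ has more than $|T|$ components of odd order.
\end{theorem}

The following consequence is a simple form of \cite[Lemma~8]{DY}.

\begin{lemma}\label{lemma-match}
Let $F$ be a graph of even order with no strong immersion of $K_t$. If the
complement $\overline{F}$ has no perfect matching, then there are disjoint sets
$T,W\subseteq V(F)$ such that $|T|<|W|<t$ and $W$ is complete to
$V(F)\setminus(T\cup W)$ in $F$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm-tutte} to $\overline{F}$ to obtain $T$. Since $|V(F)|$
is even, the number of odd components of $\overline{F}-T$ has the same parity
as $|T|$, so it is at least $|T|+2$. Let $C$ be the vertex set of a largest
component of $\overline{F}-T$, and let $W=V(F)\setminus(T\cup C)$. Then
$|W|>|T|$, and $W$ is complete to $C$ in $F$. The components of
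$\overline{F}-T$ are the parts of a complete multipartite subgraph of $F$ of
minimum degree $|W|$. Thus $|W|<t$ by Lemma~\ref{lemma-multi}.
\end{proof}

The last lemma is folklore. We use it to correct parities.

\begin{lemma}\label{lemma-pair}
If $O$ is a set of vertices of a connected graph, then all but at most one of
the vertices of $O$ can be divided into pairs that are joined by edge-disjoint
paths.
\end{lemma}
\begin{proof}
Choose $\lfloor |O|/2\rfloor$ disjoint pairs in $O$, and a path joining each
pair, with the smallest total length. Suppose that two of the paths share an
edge $uv$, and direct both so that they traverse it from $u$ to $v$. Delete
this edge from both, and join the two initial segments at $u$ and the two final
segments at $v$. The resulting walks pair up the same four vertices with a
smaller total length, a contradiction.
\end{proof}

\section{The Proof of Theorem~\ref{maintheorem}}\label{sec:mainproof}

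The plan is to remove a small set $A$ of vertices and to restore the degrees of
the others by adding edges that represent paths through $A$. For each $a\in A$
in turn, we look for a perfect matching of non-edges on the neighbors of $a$
outside $A$. If there is none, then Lemma~\ref{lemma-match} supplies vertices
adjacent to most neighbors of $a$, and these can be added to $A$. By
Lemma~\ref{lemma-greedy}, the set $A$ never reaches size $t$. This strategy
originates in~\cite{mindim}. The use of an ordered set $A$ that only grows, and
whose vertices are removed in reverse order, is taken from~\cite{DY}.

Two changes make the argument short. First, we correct parities inside $A$
instead of making the whole graph Eulerian. We keep $A$ connected, and then the
correction costs at most one unit of degree at one vertex. That vertex is put
into the next set $A$, so the losses do not accumulate. (An induction with one
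exceptional vertex also appears in~\cite{DKMO}.) As a result, no parallel edge
is ever created. Second, we discard the Tutte set $T$ from the set $B$ in which
common neighbors are sought. This yields condition (iii) below, which is
exactly what the greedy choice in Lemma~\ref{lemma-greedy} needs.

\begin{definition}\label{def-state}
A \emph{state} of length $p$ in a graph $G$, where $1\le p\le 2t$, consists of
a sequence $a_1,\ldots,a_p$ of distinct vertices and a set $B$ of other
vertices, such that
\begin{itemize}
\item[\textup{(i)}] $\{a_1,\ldots,a_p\}$ induces a connected subgraph of $G$,
\item[\textup{(ii)}] $|B|\ge 6t-2p$, and
\item[\textup{(iii)}] each $a_i$ has at most $i-1$ non-neighbors in $B$.
\end{itemize}
\end{definition}

Let $A\subsetneq V(G)$. An \emph{$A$-reduction} of $G$ is a graph obtained from
$G-A$ by adding new edges, where each new edge $xy$ is \emph{represented} by a
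path of $G$ from $x$ to $y$ with all internal vertices in $A$, and these paths
are edge-disjoint. If an $A$-reduction contains a strong immersion of $K_t$,
then so does $G$. Indeed, replacing the new edges by their paths gives
edge-disjoint walks in $G$ with no branch vertex in their interiors, and these
walks can be shortened to paths.

\begin{lemma}\label{lemma-main}
Let $G$ be a graph of minimum degree at least $6t-1$ with no strong immersion
of $K_t$, and let $v\in V(G)$. Then there are a set $A\subsetneq V(G)$
containing $v$ and an $A$-reduction of $G$ in which every vertex has the same
degree as in $G$, except for at most one vertex, whose degree is smaller by
one.
\end{lemma}
\begin{proof}
The vertex $v$ and the set $N(v)$ form a state of length one. Among the states
with $a_1=v$, choose one of maximum length $p$, and let
$A=\{a_1,\ldots,a_p\}$. Since $|B|\ge 6t-2p\ge 2t$, Lemma~\ref{lemma-greedy}
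shows that $p<t$. In particular, each of the sets $N_i=N(a_i)\setminus A$ has
at least $5t$ elements.

\medskip\noindent\emph{Correcting the parities.}
Call $a_i$ \emph{odd} if $|N_i|$ is odd. By (i) and Lemma~\ref{lemma-pair}, we
can pair up all but at most one of the odd vertices by edge-disjoint paths in
$G[A]$. We choose distinct vertices $x_i\in N_i$, one for each odd $a_i$, so
that $x_ix_j\notin E(G)$ whenever $a_i$ is paired with $a_j$. This can be done
one pair at a time. Fewer than $t$ vertices have been chosen so far, so $N_i$
and $N_j$ have disjoint subsets of size $t$ that avoid them, and by
Lemma~\ref{lemma-multi} these subsets are not complete to each other. If an odd
vertex $a_i$ is unpaired, then we choose $x_i$ last, as any unused vertex of
$N_i$.

Let $M_{p+1}$ be the matching consisting of the edges $x_ix_j$ for which $a_i$
is paired with $a_j$, and let $G_{p+1}=(G-A)+M_{p+1}$. We represent $x_ix_j$ by
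the path that pairs $a_i$ with $a_j$, extended by the edges $x_ia_i$ and
$a_jx_j$. Put $S_i=N_i\setminus\{x_i\}$ if $a_i$ is odd, and $S_i=N_i$
otherwise. Every $S_i$ has even size, and no edge between $a_i$ and $S_i$ has
been used.

\medskip\noindent\emph{Matching the remaining neighbors.}
For $i=p,p-1,\ldots,1$, we choose a perfect matching $M_i$ in the complement of
$G_{i+1}[S_i]$ and let $G_i=G_{i+1}+M_i$. We represent each edge $xy\in M_i$ by
the path $xa_iy$, so every graph $G_i$ constructed in this way is an
$A$-reduction of $G$.

Suppose that at some step $i$ there is no such matching. The $A$-reduction
$G_{i+1}$ has no strong immersion of $K_t$, so Lemma~\ref{lemma-match} gives
disjoint sets $T,W\subseteq S_i$ such that $|T|<|W|<t$ and $W$ is complete to
$S_i\setminus(T\cup W)$ in $G_{i+1}$. Append the vertices of $W$ to
$a_1,\ldots,a_p$ in any order, and let
\[
B'=B\setminus\bigl(W\cup T\cup(N_i\setminus S_i)\bigr).
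\]
We claim that this is a state in $G$. Its length is $p+|W|<2t$. Condition (i)
holds because $W\subseteq N(a_i)$, and (ii) holds because
\[
|B'|\ge |B|-|W|-|T|-1\ge 6t-2(p+|W|).
\]
The vertices $a_1,\ldots,a_p$ still satisfy (iii), as $B'\subseteq B$. Let
$w\in W$, and let $b\in B'$ be a non-neighbor of $w$ in $G$. There are two
possibilities.
\begin{itemize}
\item If $b\notin N_i$, then $b$ is one of the at most $i-1$ non-neighbors of
$a_i$ in $B$.
\item If $b\in N_i$, then $b\in S_i\setminus(T\cup W)$, so $wb$ is an edge of
$G_{i+1}$ but not of $G$. It therefore belongs to one of the matchings
$M_{i+1},\ldots,M_{p+1}$, which leaves at most $p+1-i$ choices for $b$.
\end{itemize}
Thus $w$ has at most $p$ non-neighbors in $B'$. Its position in the new
sequence is at least $p+1$, so (iii) holds. Since $W\neq\emptyset$, this
contradicts the maximality of $p$.

Hence all the matchings $M_p,\ldots,M_1$ exist. Every edge of $G$ between $A$
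and $V(G)\setminus A$ is now an end edge of exactly one representing path,
except for the edge $a_ix_i$ if some odd vertex $a_i$ is unpaired. So $G_1$ is
the required $A$-reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
We prove a slightly stronger statement: a graph contains a strong immersion of
$K_t$ if all its vertices have degree at least $6t$, with the possible
exception of one vertex of degree $6t-1$. Let $G$ be a counterexample with the
fewest vertices, and apply Lemma~\ref{lemma-main} to a vertex $v$ of minimum
degree. As $v\in A$, all vertices outside $A$ have degree at least $6t$ in $G$.
The $A$-reduction given by the lemma therefore satisfies the same degree
condition as $G$. It has fewer vertices than $G$ and no strong immersion of
$K_t$, contrary to the choice of $G$.
\end{proof}

\end{document}
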